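\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cn}[1]{\Z/{#1}\Z}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Torsion over cyclic cubic fields via quadratic reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Derickx and Najman, of the
torsion groups of elliptic curves over cyclic, complex and non-Galois totally real
cubic fields. Chabauty's method and the Mordell--Weil sieve are replaced by one
resultant and one application of quadratic reciprocity.
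\end{abstract}

\maketitle

\section{Introduction}

The torsion groups of elliptic curves over $\Q$ were classified by Mazur \cite{maz},
and those over cubic fields by Derickx, Etropolski, van Hoeij, Morrow and
Zureick-Brown \cite{dehmz}. Which groups on the cubic list occur depends on the kind
of cubic field. Derickx and Najman \cite{dn} found the exact list for
\begin{itemize}
\item[a)] cyclic cubic fields (Theorem \ref{thm:cyclic} below),
\item[b)] complex cubic fields (Theorem \ref{thm:noncyclic}),
\item[c)] totally real cubic fields that are not Galois (Theorem \ref{thm:noncyclic}).
\end{itemize}
This paper gives a simpler proof of all three parts.

The hard step is to show that no elliptic curve over a cyclic cubic field has a point
of order $20$. In \cite{dn} a modular symbols computation reduces this to finding the
rational points on two hyperelliptic curves. One of them has genus $4$, and its points
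are found in Magma by a $2$-descent on the Jacobian, $3$-adic Coleman integration and
a Mordell--Weil sieve at $3$ and $37$. Bruin, Derickx and Stoll \cite{bds} later
treated points of order $13$ along the same lines. We know of no other proof for order
$20$. The one given here needs none of these computations, and its arithmetic can be
checked by hand. For b) and c), one lemma about maps of degree $3$ replaces the
computations with explicit families in \cite{dn}.

We start from the same earlier theorems as \cite{dn}. They are stated in Section
\ref{sec:known}, and some of them were proved with a computer. Derickx and Najman also
prove that their example with torsion $\Cn{16}$ over a cyclic cubic field is unique.
That supplement is not part of the classification, and we neither use nor reprove it.

\section{Strategy for excluding cyclic cubic points on $X_1(20)$}

The curve $X_1(20)$ is the plane quartic $y^4=x^3+x^2-x$. Suppose that it has a point
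$P$ whose field of definition $K$ is cyclic cubic. We argue in three steps.

First, the conjugates of $P$ are collinear. An equivalent statement is the starting
point of \cite{dn}. We obtain it by reduction modulo $3$, a standard technique for
Jacobians of rank $0$ (see for example \cite{dehmz}).

Second, a prime that ramifies in $K$ is totally ramified, so the three conjugates of
$P$ coincide modulo that prime. This imposes two conditions on a line that moves in a
pencil, and leaves only the prime $2341$. Hence there is a single candidate for $K$.
The principle is that of the Chevalley--Weil theorem. Viray and Vogt \cite{vv} use such
restrictions on total ramification, together with Faltings's theorem, to prove
finiteness results for cyclic points on curves of rank $0$.

Third, we compare signs. Collinearity forces the conjugates of $x(P)$ to have mixed
signs, while Hilbert's reciprocity law in $K(\sqrt5)$ forces them all to have the same
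sign. This is a reciprocity argument of Brauer--Manin type, applied to one of the usual
$2$-descent functions of $y^2=x^3+x^2-x$. See Bruin and Creutz \cite{bc} for
obstructions of this kind on general plane quartics.

\section{Known results}\label{sec:known}

By \cite{maz}, the torsion groups over $\Q$ are $\Cn n$ for $n=1,\ldots,10,12$ and
$\Cn2\times\Cn{2m}$ for $m=1,\ldots,4$. Each occurs for infinitely many
$j$-invariants. For cubic fields we use the following three theorems.

\begin{theorem}[{\cite[Theorem A]{dehmz}}]\label{thm:dehmz}
The torsion group of an elliptic curve over a cubic field is one of
\[
\Cn n\quad(n=1,\ldots,16,18,20,21),\qquad \Cn2\times\Cn{2m}\quad(m=1,\ldots,7).
\]
The group $\Cn{21}$ occurs over the cyclic field $\Q(\zeta_9)^+$ and over no other
cubic field.
\end{theorem}

The curve with torsion $\Cn{21}$ is due to Najman \cite{naj}.

\begin{theorem}[Jeon \cite{jeon}]\label{thm:jeon}
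Each of the groups $\Cn n$ $(n=1,\ldots,15,18)$ and $\Cn2\times\Cn{2m}$
$(m=1,\ldots,7)$ is the torsion group of an elliptic curve over some cyclic cubic
field.
\end{theorem}

\begin{theorem}[{Bruin--Najman \cite[Theorem 1.2]{bn}}]\label{thm:bn}
A cubic field over which the torsion group $\Cn2\times\Cn{14}$ occurs is cyclic.
\end{theorem}

We also use that $J_1(20)(\Q)$ is finite \cite[Theorem 3.1]{dehmz}. By
\cite[Appendix]{katz} it follows that
\begin{equation}\label{eq:inj}
J_1(20)(\Q)\longrightarrow J_1(20)(\F_3)\quad\text{is injective.}
\end{equation}
Equations for the curves $X_1(N)$ are given in \cite{sut}. In the coordinates chosen in
\cite{dn}, two of them read
\[
X_1(16):\ y^2=x(x^2+1)(x^2+2x-1),\qquad X_1(20):\ v^3=u^3v^2+u^2v-u .
\]
Multiplying the second by $v$ and putting $(x,y)=(uv,v)$ identifies $X_1(20)$ with the
plane quartic
\begin{equation}\label{eq:X}
X:\ y^4=x^3+x^2-x,\qquad\text{that is,}\qquad y^4-1=(x-1)(x+1)^2 .
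\end{equation}
Its projective closure is smooth over $\Q$ and over $\F_3$.

Finally, we need Fermat's classical result that $1$ and $2$ are not congruent numbers
(see \cite[Chapter IV]{knapp}), in the following form: for integers $n>m>0$, the number
$n^4-m^4$ is neither a square nor twice a square.

\section{Torsion over cyclic cubic fields}

\begin{theorem}\label{thm:cyclic}
The groups that occur as $E(K)_{\tors}$, for an elliptic curve $E$ over a cyclic cubic
field $K$, are exactly
\[
\Cn n\quad(n=1,\ldots,16,18,21),\qquad \Cn2\times\Cn{2m}\quad(m=1,\ldots,7).
\]
\end{theorem}

By Theorems \ref{thm:dehmz} and \ref{thm:jeon}, only $\Cn{16}$ and $\Cn{20}$ are in
question. For the first it is enough to check the example found in \cite{dn}.

\begin{lemma}\label{lem:16}
The group $\Cn{16}$ occurs over a cyclic cubic field.
\end{lemma}

\begin{proof}
The polynomial $h=16x^3-33x^2-15x+16$ has no root modulo $5$ and has discriminant
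$1809^2$, so it defines a cyclic cubic field $K$. The identity
\[
16x(x^2+1)(x^2+2x-1)-(9x^2-x)^2=x(x-1)h(x)
\]
gives a point of $X_1(16)$ with field of definition $K$. It is not a cusp, since the
cusps are defined over $\Q(\zeta_{16})$. So some elliptic curve over $K$ has a point of
order $16$, and its torsion group is $\Cn{16}$ by Theorem \ref{thm:dehmz}.
\end{proof}

We turn to $X=X_1(20)$. It has the rational points
\begin{equation}\label{eq:six}
\infty=(1:0:0),\qquad (0,0),\qquad (\pm1,\pm1).
\end{equation}
The automorphism $\tau(x,y)=(-1/x,\,y/x)$ of $X$ is a linear transformation of $\PP^2$.
It exchanges the first two points in \eqref{eq:six} and permutes the other four
cyclically.

Parametrize the line $\ell_t:\ x+1=t(y-1)$ through $(-1,1)$ by $(x,y)=(tw-1,\,w+1)$. By
\eqref{eq:X}, its three further intersections with $X$ are given by the roots of
\[
F_t(w)=w^3+(4-t^3)w^2+(6+2t^2)w+4 .
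\]

\begin{proposition}\label{prop:line}
Let $D$ be the sum of the three conjugates of a cubic point of $X$. Then there is a
point $Q$ in \eqref{eq:six} such that $D+Q$ is cut out by a line defined over $\Q$.
\end{proposition}

\begin{proof}
We first list the closed points of degree at most $3$ on $X_{\F_3}$.

The fourth powers in $\F_9$ are $0$ and $\pm1$, and $x^3+x^2-x+1$ is irreducible over
$\F_3$. So every affine point of $X(\F_9)$ has $y=0$ or $x=\pm1$. Hence the points of
degree $1$ are the reductions of the six points \eqref{eq:six}, and the points of
degree $2$ are the reductions of the three quadratic points
\[
\{y=0,\ x^2+x-1=0\},\qquad\{x=1,\ y^2=-1\},\qquad\{x=-1,\ y^2=-1\}.
\]
In particular, by \eqref{eq:inj}, the points \eqref{eq:six} are all of $X(\Q)$.

Since $27\equiv3\pmod 4$, the curve $X$ has as many points over $\F_{27}$ as the
elliptic curve $y^2=x^3+x^2-x$. The latter has $6$ points over $\F_3$, hence Frobenius
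eigenvalues $-1\pm\sqrt{-2}$, hence $18$ points over $\F_{27}$. So there are
$(18-6)/3=4$ points of degree $3$. As $F_1\equiv w^3-w+1$ is irreducible modulo $3$,
one of them is the reduction of the divisor $D_1=\ell_1\cdot X-(-1,1)$. The divisors
$\tau^jD_1$, $0\le j\le3$, are residual to four points that stay distinct modulo $3$.
Their reductions are therefore the four points of degree $3$.

It follows that $D$ has the same reduction as an effective rational divisor $D'$ which
is either supported on points of degree at most $2$ or equal to some $\tau^jD_1$. By
\eqref{eq:inj} we have $D\sim D'$. In the first case $D'\neq D$, and in the second $D'$
moves in a pencil. In both cases $h^0(D)\geq2$, so by Riemann--Roch $D$ is contained in
a canonical divisor, that is, in a line section. The line is unique, so both it and the
residual point $Q$ are rational.
\end{proof}

\begin{lemma}\label{lem:infty}
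If $X$ has a point whose field of definition $K$ is cyclic cubic, then it has a point
$(tw-1,\,w+1)$ with $t\in\Q$, $F_t(w)=0$ and $K=\Q(w)$.
\end{lemma}

\begin{proof}
After applying a power of $\tau$, we may assume that $Q=\infty$ or $Q=(-1,1)$ in
Proposition \ref{prop:line}. The lines through $(-1,1)$ are the $\ell_t$ and the line
$y=1$, and the latter meets $X$ only in rational points. So it suffices to exclude
$Q=\infty$.

The line at infinity meets $X$ only in $\infty$, so in this case the line is $y=m/n$
with $m,n$ coprime integers. The discriminant of $x^3+x^2-x-(m/n)^4$ is
\[
n^{-8}(n^4-m^4)(5n^4+27m^4),
\]
and it must be a nonzero square. Thus $0<|m|<|n|$. The greatest common divisor of the
two factors in brackets divides $32$, so $n^4-m^4$ is a square or twice a square. This
contradicts Fermat's result.
\end{proof}

\begin{lemma}\label{lem:2341}
Let $K$, $t$ and $w$ be as in Lemma \ref{lem:infty}, and put $x=tw-1$. Then
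\begin{itemize}
\item[a)] $K$ is unramified outside the prime $2341$;
\item[b)] the three real conjugates of $x$ do not all have the same sign.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $p$ ramify in $K$. Then $p$ is totally ramified, and $p\ne2$ because $\Q_2$ has
no ramified cyclic cubic extension. At the prime above $p$ the roots of $F_t$ have
equal valuations and product $-4$, so they are units. They are also congruent to each
other. Hence $t$ is $p$-integral and $F_t\equiv(w+r)^3\pmod p$ for some $r\in\F_p$.
This says that
\[
t^3=4-3r,\qquad 2t^2=3r^2-6,\qquad r^3=4\qquad\text{in }\F_p .
\]
The first two equations give $(3r^2-6)^3=8(4-3r)^2$. Using $r^3=4$ and dividing by $4$,
we get $63r^2-114r+22=0$. So $p$ divides the resultant of this polynomial with $r^3-4$,
which is
\[
22^3-4\cdot114^3+16\cdot63^3+12\cdot22\cdot114\cdot63=-2^3\cdot2341 .
\]

b) From the coefficients of $F_t$ we read off
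\[
N_{K/\Q}(x)=-(1+t)^4,\qquad \operatorname{Tr}_{K/\Q}(x)=t^4-4t-3 .
\]
The norm shows that $x$ is not totally positive. Suppose that it is totally negative.
Then $(w+1)^4<1$ in every embedding, by \eqref{eq:X}, so the roots of $F_t$ are
negative. The inequality of arithmetic and geometric means gives
$4-t^3\geq3\sqrt[3]{4}>9/2$, whence $t<-3/4$. But then the trace of $x$ is positive, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
By Lemma \ref{lem:16} it remains to exclude $\Cn{20}$. A point of order $20$ over a
cyclic cubic field $K$ gives a non-cuspidal point of $X(K)$, which is not rational by
Mazur's theorem. By Lemmas \ref{lem:infty} and \ref{lem:2341}, $K$ is unramified
outside $2341$, and there is a point $(x,y)\in X(K)$ with $y\notin\Q$ for which $x$ has
conjugates of both signs. Theorem \ref{thm:signs} in the next section shows that no
such point exists.
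\end{proof}

\section{An explicit reciprocity computation}

\begin{theorem}\label{thm:signs}
Let $K$ be a cyclic cubic field unramified outside $2341$, and let $x,y\in K^\times$
satisfy $y^4=x^3+x^2-x$. Then $x$ is totally positive or totally negative.
\end{theorem}

\subsection{An auxiliary element}
The polynomial
\[
g(T)=T^3-19T^2-660T-1728
\]
has no root modulo $5$ and has discriminant $(12\cdot2341)^2$, so it defines a cyclic
cubic field. Modulo $2$ and modulo $3$ it is $T^2(T-1)$, which has a simple root, so
these primes split. By the Kronecker--Weber theorem only one cyclic cubic field is
unramified outside $2341$. Hence $K=\Q(\theta)$ with $g(\theta)=0$.

Let $\varphi$ and $\bar\varphi$ be the roots of $T^2-T-1$, and let $L=K(\varphi)$. This
is a totally real field of degree $6$. Put
\[
\eta=\alpha\theta+\beta,\qquad\text{where}\quad
\alpha=5\varphi-6,\quad\beta=34\varphi-21 .
\]

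\begin{lemma}\label{lem:eta}
The element $\eta$ has even valuation at every finite place of $L$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\beta^3&=50762\varphi-42785, & \alpha\beta^2&=8257\varphi-10942,\\
\alpha^2\beta&=1619\varphi-2471, & \alpha^3&=340\varphi-541 .
\end{align*}
So the product of the three conjugates $\alpha\theta_i+\beta$ of $\eta$ over
$\Q(\varphi)$ is
\[
\beta^3+19\alpha\beta^2-660\alpha^2\beta+1728\alpha^3
=445329-273375\varphi=(552-375\varphi)^2 .
\]
It suffices to show that these conjugates are pairwise coprime.

The norms from $\Q(\varphi)$ to $\Q$ of $\alpha$, $\beta$ and $552-375\varphi$ are
$-19$, $-1429$ and $-3^2\cdot19\cdot251$. A prime $\mathfrak p$ of $L$ that divides two
conjugates thus lies above $3$, $19$ or $251$. It does not divide $\alpha$, since
$\alpha$ and $\beta$ are coprime. So it divides $\theta_i-\theta_j$, and hence the
discriminant of $g$. Therefore $\mathfrak p\mid3$, and $\theta_i$ reduces to the double
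root $0$ of $g$. Then $\mathfrak p\mid\beta$, which is impossible because
$3\nmid1429$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:signs}}
Put $\xi=x+\varphi$, so that
\begin{equation}\label{eq:factor}
y^4=x\,\xi\,(x+\bar\varphi).
\end{equation}
We compute the quadratic Hilbert symbol $(\xi,\eta)_v$ at each place $v$ of $L$.

\medskip\noindent\textbf{Odd places.}
We claim that $v(\xi)$ is even. If $v(\xi)<0$, the three factors in \eqref{eq:factor}
have the same valuation, so $3v(\xi)=4v(y)$. If $v(\xi)>0$, then $v(x)=0$ because
$\varphi$ is a unit. For $v\nmid5$ we also have $v(x+\bar\varphi)=0$, so
$v(\xi)=4v(y)$. A place $v\mid5$ is ramified in $L/K$, so there
$v(x+\bar\varphi)=v(\xi)$ and $v(\xi)=2v(y)$. This proves the claim. With Lemma
\ref{lem:eta} it gives $(\xi,\eta)_v=1$.

\medskip\noindent\textbf{Places above $2$.}
Since $2$ splits in $K$, we have $x,y,\theta\in\Q_2$ and $L_v=\Q_2(\varphi)$. Let
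$U=1+4\Z_2[\varphi]$. The square root of an element of $U$ generates an unramified
extension of $L_v$, so $U$ pairs trivially with all units.

The Newton polygon of $g$ shows that its roots have valuations $4$, $2$ and $0$. Their
sum is $19$, so $\theta\equiv0$ or $-1\pmod4$. Accordingly
\[
\eta\equiv\beta\equiv(-\varphi)^3\qquad\text{or}\qquad
\eta\equiv\beta-\alpha\equiv(-\varphi)^2\pmod4 .
\]
The equation $y^4=x(x^2+x-1)$ shows that $4\mid v(x)$. If $v(x)\geq0$, then
$x\equiv0$, $1$ or $-1\pmod 4$, and so $\xi\equiv\varphi$, $\varphi^2$ or
$\varphi^{-1}\pmod4$. If $v(x)<0$, then
\[
\xi=\Bigl(\frac{y^2}{x}\Bigr)^2\,\frac{1+\varphi x^{-1}}{1+x^{-1}-x^{-2}}
\]
is a square times an element of $U$. Thus, up to squares and elements of $U$, $\xi$ is
a power of $\varphi$ and $\eta$ is a power of $-\varphi$. Since
$(\varphi,-\varphi)_v=1$, we get $(\xi,\eta)_v=1$.

\medskip\noindent\textbf{Real places.}
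As $x^3+x^2-x>0$, in each real embedding
\[
-\tfrac{1+\sqrt5}{2}<x<0\qquad\text{or}\qquad x>\tfrac{\sqrt5-1}{2}.
\]
At the three places where $\varphi>0$ we therefore have $\xi>0$, and the symbol is $1$.
At the three places where $\varphi<0$, the sign of $\xi$ is that of $x$. There
$\alpha<0$, so $\eta<0$ exactly when $\theta>-\beta/\alpha=-4.62\ldots$\,. Now
$g(-5)>0$, $g(-4)>0$ and $g(0)<0$, so $g$ has one root below $-5$ and two roots above
$-4$. Let $\sigma_1,\sigma_2\colon K\to\R$ be the embeddings that send $\theta$ to these
two roots. The product of the six real symbols is then the sign of
$\sigma_1(x)\sigma_2(x)$.

\medskip
Hilbert's reciprocity law $\prod_v(\xi,\eta)_v=1$ now gives
$\sigma_1(x)\sigma_2(x)>0$. The same holds for the Galois conjugates of $(x,y)$, which
also lie in $X(K)$. Hence all three real conjugates of $x$ have the same sign. \qed

\begin{remark}
The element $\eta$ was found by multiplying linear polynomials in $\theta$ whose norms
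have only small prime factors, and then removing square factors. The proof uses only the
properties verified above. It needs no information about the class groups or unit groups
of $K$ and $L$.
\end{remark}

\section{Torsion over complex and non-Galois totally real cubic fields}

\begin{theorem}\label{thm:noncyclic}
The groups that occur as $E(K)_{\tors}$, for an elliptic curve $E$ over a complex cubic
field $K$, are exactly
\[
\Cn n\quad(n=1,\ldots,16,18,20),\qquad \Cn2\times\Cn{2m}\quad(m=1,\ldots,6),
\]
and each occurs for infinitely many $j$-invariants. The same statement holds for totally
real cubic fields that are not Galois over $\Q$.
\end{theorem}

We obtain both kinds of field at once, on the two sides of a branch point. Fix an integer
$N\geq1$ that annihilates all the groups in Theorem \ref{thm:dehmz}.

\begin{lemma}\label{lem:fold}
Let $C/\Q$ be a smooth projective geometrically connected curve, and let $\mathcal E$
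be an elliptic curve over $\Q(C)$ with nonconstant $j$-invariant. Suppose that some
$f\in\Q(C)$ has divisor of zeros $2P+Q$, where $P\neq Q$ are rational points. Then
$\mathcal E(\Q(C))[N]$ occurs as a torsion group for infinitely many $j$-invariants,
both over complex and over non-Galois totally real cubic fields.
\end{lemma}

\begin{proof}
The extension $\Q(C)/\Q(f)$ is cubic. It is not Galois, since $P$ and $Q$ have different
ramification indices. Let $M$ be the Galois closure of $\Q(C)(\mathcal E[N])$ over
$\Q(f)$. By Hilbert's irreducibility theorem \cite[Chapter 3]{ser}, the $t\in\Q$ for
which the specialization $f=t$ preserves the Galois group of $M/\Q(f)$ are dense in
$\R$. For all but finitely many of them, $f^{-1}(t)$ is a point with a non-Galois cubic
residue field $K_t$, and the fibre $E_t$ of $\mathcal E$ there is an elliptic curve with
\[
E_t(K_t)_{\tors}=E_t(K_t)[N]\cong\mathcal E(\Q(C))[N].
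\]
In suitable real local coordinates $s$, we have $f=\pm s^2$ near $P$ and $f=s$ near $Q$.
So for small $|t|$ the field $K_t$ is totally real for one sign of $t$ and complex for
the other. Each sign gives infinitely many $j$-invariants, because $j(\mathcal E)$ has
finite fibres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncyclic}]
No other group occurs, by Theorems \ref{thm:dehmz} and \ref{thm:bn}.

An elliptic curve $E/\Q$ gains no torsion over a cubic field that is not contained in
$\Q(E[N])$. There are infinitely many cubic fields of each of the two kinds, so this
settles the groups on Mazur's list.

Let $G=\Cn a\times\Cn b$, with $a\in\{1,2\}$ and $a\mid b$, be one of the nine remaining
groups. Let $C=X_1(a,b)$, and let $\mathcal E$ be the generic fibre of the universal
elliptic curve. Its monodromy group contains
$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and
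$\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$, which have only $ab$ common
fixed points in $(\Q/\Z)^2$. Hence $\mathcal E(\Q(C))_{\tors}\cong G$. By Lemma
\ref{lem:fold}, it is enough to find rational points $P\ne Q$ on $C$ such that $|2P+Q|$
has no base point.

The curves $X_1(11)$, $X_1(14)$, $X_1(15)$, $X_1(2,10)$ and $X_1(2,12)$ have genus $1$
and at least two rational cusps. Any two will do.

The curves $X_1(13)$, $X_1(16)$ and $X_1(18)$ have genus $2$ and six rational cusps, at
most two of which are Weierstrass points (see the equations in \cite{sut}). Choose a
rational cusp $P$ that is not a Weierstrass point, and a rational cusp $Q$ different from
$P$ and from its hyperelliptic conjugate. Neither $2P$ nor $P+Q$ is canonical, so
$|2P+Q|$ has no base point.

On $X_1(20)$, in the model \eqref{eq:X}, the function $(x+y)/(x+1)$ has divisor of zeros
$2\,(1,-1)+(0,0)$.
\end{proof}

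\end{document}
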